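\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Th}{\mathbf{Th}[\Sigma]}
\newcommand{\Bas}{\mathcal{B}(\Sigma)}
\newcommand{\RP}{\mathcal{R}_{\mathcal{P}}}
\newcommand{\id}{\mathit{id}}
\newcommand{\cell}[4]{[\,#1,\ #2\mid #3,\ #4\,]}
\newcommand{\neck}{\mathrel{{:}{-}}}

\begin{document}

\title{A Short Proof of the Finitary Presentation of Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruni, Montanari and Rossi showed that the pullback squares in the
category of substitutions are exactly the squares generated by three
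fixed \emph{tiles} and three more for each function symbol. We give a
short and complete proof of this theorem. It consists of one induction,
on the size of a common instance of the two substitutions, whose step
pastes three squares. The existence of most general unifiers is not
assumed, and follows from the argument. As an application we prove the
correspondence between tiles and SLD-derivations, under the convention
that formulas are neither copied nor discarded, and we show by examples
that it fails without this convention.
\end{abstract}

\section*{Introduction}

A resolution step unifies a goal with the head of a clause. Since the two
have no variables in common, their most general unifier (mgu) is a
pullback in the category $\Th$ of substitutions over the signature
$\Sigma$. Bruni, Montanari and Rossi \cite{BMR} built on this fact a
semantics of logic programming in \emph{tile logic} \cite{GM}, where
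computations are squares that can be pasted horizontally, vertically and
in parallel. Their central result \cite[Sections 3.1 and 3.2]{BMR} is
that an explicit set $\Bas$ of squares, finite when $\Sigma$ is finite,
generates precisely the pullbacks of $\Th$. We prove it here, for the same
basis and for every signature, as Theorem~\ref{main}.

\subsubsection*{Induction on a common instance}

The only earlier proof known to us is the one outlined in \cite{BMR}. It
comes after four lemmata and some derived cells, one of them pasted from
eleven pieces. Both substitutions are decomposed into generators. There is
then an induction on the first decomposition, a case analysis on the
generator, and in each case an induction on the second decomposition. The
existence of the intermediate pullbacks is taken as known, and the cases
of the inner induction are not written out. These need care, because a
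basic square can turn one generator into a composite of several, and
pasting basic squares need not terminate (Example~\ref{loop}).

We do not measure the two substitutions at all. We measure a \emph{common
instance} of them. Remove one elementary factor from each substitution and
fill the resulting corner with a basic square. Two unification problems
remain, and each has a smaller common instance. The only case analysis is
a table of six lines, which describes how two elementary factors can
overlap. Either they do not overlap, or they form the corner of one of
five basic squares. The sixth basic square serves to reorder variables.

\subsubsection*{Sources of the argument}

The theorem and the basis are due to \cite{BMR}, but no result of that
paper is used below. The pattern of three squares is that of Huet's proof
\cite{Huet} of Newman's lemma \cite{Newman}. A closer relative is subword
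reversing, which goes back to Garside \cite{Garside}. There a length
function and conditions on the generators ensure that two elements of a
monoid with a common multiple have a least one; see Dehornoy
\cite[Theorem 2]{Dehornoy}. The two kinds of elementary substitution, and
the use of a size to control chains of instances, come from Reynolds
\cite{Reynolds}. Rydeheard and Burstall \cite{RB} compute mgu's by
composing universal constructions. Our contribution is to observe that
$\Bas$ supplies exactly the local squares that a Newman-style induction
requires.

In the application to logic programs we collect the equations of a
derivation first and solve them afterwards. This device is standard; see
\cite{WML,JM}.

\subsubsection*{Structure of the paper}

Section~\ref{back} contains the definitions. The whole proof of the
presentation theorem is in Section~\ref{pb}. Section~\ref{lp} applies it
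to the correspondence between tiles and derivations of
\cite[Section 4.2]{BMR}.

\section{Background}\label{back}

\subsection{Notation}

Let $\Sigma$ be a set of function symbols with arities, constants being
allowed. The objects of $\Th$ are the natural numbers. An arrow
$t\colon m\to n$ is an $n$-tuple of terms over the variables
$x_1,\ldots,x_m$. The composite $a;t$ is obtained by substituting the
components of $a$ for the variables of $t$, and is called an
\emph{instance} of $t$. We write $\langle t,u\rangle$ for the
concatenation of tuples over the same variables, and $t\otimes u$ for
their concatenation over disjoint variables. Thus $\otimes$ is the
categorical product. A symbol $f$ of arity $n$ is an arrow $n\to 1$, and
we also use
\[
 \nabla_n=\langle\id_n,\id_n\rangle,\qquad \nabla=\nabla_1,\qquad
 \gamma=\langle x_2,x_1\rangle\colon 2\to 2,\qquad
 {!_n}=\langle\,\rangle\colon n\to 0 .
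\]
The \emph{size} $|t|$ is the number of occurrences of function symbols and
variables in $t$.

The isomorphisms of $\Th$ are the permutations of variables. Indeed, if
$t\colon m\to n$ and $a;t=\id_n$, then the components of $t$ are distinct
variables, so $n\le m$. For an isomorphism, $m\le n$ follows by symmetry.

\subsection{Cells and their compositions}

A \emph{cell} $\cell tuvs$ is a square of arrows
\[
\xymatrix{ Z & X \ar[l]_{t}\\ Y \ar[u]^{u} & W \ar[l]^{s}\ar[u]_{v}}
\]
and the pair $(t,u)$ is its \emph{cospan}. In the terminology of tiles,
$t$ and $s$ are the initial and final configurations, $u$ is the trigger
and $v$ is the effect. A \emph{cone} over $(t,u)$ is a pair $(a,b)$ with
$a;t=b;u$, and this composite is a \emph{common instance} of $t$ and $u$.
The cell is a \emph{pullback} if $(v,s)$ is a cone and every cone equals
$(c;v,\,c;s)$ for exactly one $c$. In particular, for a pullback,
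\begin{equation}\label{inst}
 a;t=b;u\quad\Longrightarrow\quad
 \text{$a$ is an instance of $v$ and $b$ is an instance of $s$.}
\end{equation}

The \emph{identity cells} are $1^t=\cell t\id\id t$ and
$1_u=\cell\id uu\id$, for all arrows $t$ and $u$. Horizontal, vertical and
parallel composition are given by
\begin{align*}
 \cell tuvs * \cell{t'}{v}{v'}{s'} &= \cell{t';t}{u}{v'}{s';s},\\
 \cell tuvs \cdot \cell{s}{u'}{v'}{s'} &= \cell{t}{u';u}{v';v}{s'},\\
 \cell tuvs \otimes \cell{t'}{u'}{v'}{s'} &=
   \cell{t\otimes t'}{u\otimes u'}{v\otimes v'}{s\otimes s'}.
\end{align*}

\section{The double category of pullbacks}\label{pb}

\subsection{The basic cells}

\begin{definition}[Pullback basis \cite{BMR}]
The set $\Bas$ consists of the three cells
\begin{align*}
 R_\gamma&=\cell\gamma\gamma{\id_2}{\id_2},\\
 R_\nabla&=\cell\nabla\nabla{\id_1}{\id_1},\\
 D_\nabla&=\cell{\nabla\otimes\id_1}{\id_1\otimes\nabla}\nabla\nabla,
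\end{align*}
and, for each $f\in\Sigma$ of arity $n$, of the three cells
\begin{align*}
 R_f&=\cell ff{\id_n}{\id_n},\\
 D_f&=\cell{f\otimes\id_1}{\nabla}{\nabla_n;(\id_n\otimes f)}{f},\\
 \hat D_f&=\cell{\nabla}{f\otimes\id_1}{f}{\nabla_n;(\id_n\otimes f)}.
\end{align*}
A cell is \emph{generated} if it is obtained from $\Bas$ and identity
cells by the three compositions. A cospan is \emph{tiled} if it is the
cospan of a generated cell.
\end{definition}

\begin{lemma}\label{sound}
Every generated cell is a pullback.
\end{lemma}

\begin{proof}
The arrows $\gamma$, $\nabla$ and $f$ are monic, so $R_\gamma$, $R_\nabla$
and $R_f$ are pullbacks. A cone for $D_\nabla$ is a solution of
$\langle a,a,b\rangle=\langle c,d,d\rangle$, that is, an arbitrary term
$a$ with $b=c=d=a$. A cone for $D_f$ or $\hat D_f$ is a solution of
$\langle f(\vec a),b\rangle=\langle c,c\rangle$, that is, an arbitrary
tuple $\vec a$ with $b=c=f(\vec a)$. So these cells are pullbacks too.
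Finally, in any category, identity cells are pullbacks, and pastings and
products of pullbacks are pullbacks \cite{MacLane}.
\end{proof}

The next lemma lets us ignore the order of the variables at all four
corners.

\begin{lemma}[Reordering]\label{perm}
If $A=\cell tuvs$ is generated and $\xi,\eta,\zeta,\omega$ are
permutations of its corners $X,Y,Z,W$, then
\[
 A'=\cell{\xi^{-1};t;\zeta}{\eta^{-1};u;\zeta}{\omega;v;\xi}{\omega;s;\eta}
\]
is generated.
\end{lemma}

\begin{proof}
For permutations $\pi,\rho$ and an arrow $w$, put
$P(\pi,\rho,w)=\cell{\pi}{w}{\rho;w;\pi^{-1}}{\rho}$. Then
\[
 A'=P(\zeta,\eta,\eta^{-1};u;\zeta)*A*P(\xi^{-1},\omega,v),
\]
so it suffices to generate the cells $P$. Since
\[
 P(\pi,\rho,w)*P(\pi',\rho',\rho;w;\pi^{-1})=P(\pi';\pi,\ \rho';\rho,\ w),
\]
we may assume that one of $\pi,\rho$ is an identity and the other is an
adjacent transposition $\tau=\id\otimes\gamma\otimes\id$. The cell
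$R_\tau=\cell\tau\tau\id\id$ is $1^{\id}\otimes R_\gamma\otimes1^{\id}$,
and
\[
 P(\tau,\id,w)=R_\tau\cdot 1_{w;\tau^{-1}},\qquad
 P(\id,\tau,w)=1_{\tau;w}\cdot(R_{\tau^{-1}}*1^\tau).\qedhere
\]
\end{proof}

\subsection{Tiling a cospan}

\begin{definition}[Projections and elementary arrows]
A \emph{projection} is a tuple of distinct variables. An arrow is
\emph{elementary} if, up to permutations of its source and target, it is
$g\otimes\id_k$ with $g\in\Sigma\cup\{\nabla\}$. Its \emph{support} is the
set of target positions occupied by $g$: one position if $g\in\Sigma$, and
two if $g=\nabla$.
\end{definition}

We need two observations.
\begin{itemize}
\item[(E1)] \emph{An arrow that is not a projection has the form $t';e$
 with $e$ elementary.} Up to the order of its components, it is
 $\langle f(\vec a),\vec r\,\rangle
   =\langle\vec a,\vec r\,\rangle;(f\otimes\id)$ or
 $\langle x,x,\vec r\,\rangle
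   =\langle x,\vec r\,\rangle;(\nabla\otimes\id)$.
\item[(E2)] \emph{If $e$ is elementary, then $|d|<|d;e|$.} Composing with
 $e$ either adds a function symbol to $d$ or repeats one of its
 components.
\end{itemize}

\begin{lemma}\label{local}
A cospan $(t,u)$ is tiled if one of $t,u$ is a projection, or if $t$ and
$u$ are elementary and have a common instance.
\end{lemma}

\begin{proof}
By Lemma~\ref{perm} we may reorder the two sources and the common target.
If $t$ is a projection, we may assume $t=\id\otimes{!_k}$, and we take the
cell $1_u\otimes1^{!_k}$. If $u$ is a projection, we take
$1^t\otimes1_{!_k}$ in the same way.

Let $t$ and $u$ be elementary. An elementary arrow is determined, up to
the order of its source, by its operator $g$ and its support. After moving
the two supports to the front, we may therefore assume
$t=t_0\otimes\id_k$ and $u=u_0\otimes\id_k$, with $(t_0,u_0)$ as in the
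following table. It lists all the relative positions of two sets with one
or two elements.
\[
\begin{array}{cccc}
\hline
 \text{supports of $t$ and $u$} & t_0 & u_0 & \text{cell}\\
\hline
 \text{disjoint} & g\otimes\id & \id\otimes g' & 1^g\otimes1_{g'}\\
 \{1\},\ \{1\} & f & f & R_f\\
 \{1\},\ \{1,2\} & f\otimes\id_1 & \nabla & D_f\\
 \{1,2\},\ \{1\} & \nabla & f\otimes\id_1 & \hat D_f\\
 \{1,2\},\ \{1,2\} & \nabla & \nabla & R_\nabla\\
 \{1,2\},\ \{2,3\} & \nabla\otimes\id_1 & \id_1\otimes\nabla & D_\nabla\\
\hline
\end{array}
\]
In the second line the two function symbols agree because there is a
common instance. The cell in the last column, in parallel with
$1^{\id_k}$, has cospan $(t,u)$.
\end{proof}

\begin{proposition}\label{tiled}
Every cospan with a common instance is tiled.
\end{proposition}

\begin{proof}
Let $d=a;t=b;u$. We use induction on $|d|$. By Lemma~\ref{local} we may
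assume that neither $t$ nor $u$ is a projection. By (E1), write $t=t';e$
and $u=u';e'$ with $e$ and $e'$ elementary, and put $d_1=a;t'$ and
$d_2=b;u'$. Then $d_1;e=d=d_2;e'$, so $|d_1|<|d|$ and $|d_2|<|d|$ by (E2).
We fill the following diagram with generated cells, all of which are
pullbacks by Lemma~\ref{sound}.
\[
\xymatrix@C=3.5pc{
 {\cdot}\ar@{}[rd]|{A} &
 {\cdot}\ar[l]_{e}\ar@{}[rd]|{B} &
 {\cdot}\ar[l]_{t'}\\
 {\cdot}\ar[u]^{e'}\ar@{}[rrd]|{C} &
 {\cdot}\ar[l]^{s}\ar[u]_{v} &
 {\cdot}\ar[l]^{s'}\ar[u]_{v'}\\
 {\cdot}\ar[u]^{u'} & &
 {\cdot}\ar[ll]\ar[u] }
\]
\begin{enumerate}
\item Lemma~\ref{local} gives a generated cell $A=\cell e{e'}vs$.
\item Apply (\ref{inst}) to $A$ and the equality $d_1;e=d_2;e'$. It shows
 that $d_1=a;t'$ is also an instance of $v$. By induction there is a
 generated cell $B=\cell{t'}{v}{v'}{s'}$.
\item Apply (\ref{inst}) to $A*B=\cell{t}{e'}{v'}{s';s}$ and the equality
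 $a;t=d_2;e'$. It shows that $d_2=b;u'$ is also an instance of $s';s$. By
 induction there is a generated cell $C$ with cospan $(s';s,\ u')$.
\end{enumerate}
The cell $(A*B)\cdot C$ has cospan $(t,u)$.
\end{proof}

\begin{theorem}[Finitary presentation of pullbacks]\label{main}
A cell is generated by $\Bas$ if and only if it is a pullback in $\Th$.
\end{theorem}

\begin{proof}
One implication is Lemma~\ref{sound}. Conversely, let $\cell tuvs$ be a
pullback. Its cospan has the common instance $v;t$, so by
Proposition~\ref{tiled} it is also the cospan of a generated cell, which
is again a pullback. Two pullbacks of one cospan differ by an isomorphism
at the corner $W$. This is a permutation, so Lemma~\ref{perm} shows that
$\cell tuvs$ is generated.
\end{proof}

The following example explains the choice of the induction parameter.

\begin{example}\label{loop}
Let $f$ be unary, and take $t=\langle x,x\rangle$ and
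$u=\langle f(y),y\rangle=\nabla;(f\otimes\id_1)$. Once $\hat D_f$ is put
in the corner, the cospan left to be tiled is
$(\langle z,f(z)\rangle,\langle y,y\rangle)$. Up to reordering and the
exchange of its two arrows, this is the original cospan, so the process
can continue forever. Here $t$ and $u$ have no common instance, since
$y=f(y)$ has no solution. In Proposition~\ref{tiled} the finiteness of $d$
rules out such loops, and so takes the place of the occur check.
\end{example}

\begin{remark}
The same proof applies to many-sorted signatures. Objects are then strings
of sorts, and the basis has cells $R_\nabla$ and $D_\nabla$ for each sort
and a cell $R_\gamma$ for each ordered pair of sorts.
\end{remark}

\section{Tile systems for logic programs}\label{lp}

\subsection{Programs as tiles}

Following \cite{BMR}, we use a sort $\mathsf t$ for terms and a sort
$\mathsf p$ for formulas. \emph{Configurations} are tuples built from
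variables of both sorts, function symbols, predicate symbols, and an
associative conjunction $\wedge$ with unit $\Box$. A component of sort
$\mathsf p$ is thus a word of atoms and $\mathsf p$-variables.
\emph{Observations} are tuples built from variables and function symbols
only. Configurations form the horizontal sides of cells, and observations
form the vertical sides. A \emph{goal} is a configuration
$\mathsf t^n\to\mathsf p$.

We require all these arrows to be \emph{linear in formulas}: each
$\mathsf p$-variable of the source occurs exactly once. This property is
preserved by $;$ and $\otimes$, and it places no restriction on programs,
goals or term substitutions. It is not stated in \cite{BMR}, but
Remark~\ref{linear} shows that the correspondence fails without it.

\begin{definition}[Tile system of a program]
A clause $c$ of the form $p(t)\neck B$, where $t$ is a tuple of terms and
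$B$ is a conjunction of atoms, gives the cell
$T_c=\cell{p}{\id_{\mathsf p}}{t}{B}$. For a program $\mathcal P$, we
write $\RP\vdash A$ if $A$ is obtained by the three compositions from
identity cells, the cells of $\Bas$ on the sort $\mathsf t$, and the cells
$T_c$ with $c\in\mathcal P$.
\end{definition}

From now on we give names to variables, keep those of different corners
disjoint, and let a substitution fix the variables on which it is not
defined. An \emph{mgu} of a finite system of term equations, over a given
finite set of variables, is a solution through which every solution
factors uniquely. We use two facts.
\begin{itemize}
\item[(M1)] \emph{A solvable system has an mgu.} The solutions of an
 equation $a=b$ between $n$-tuples correspond to the cones over
 $(\langle a,b\rangle,\nabla_n)$, so Proposition~\ref{tiled} and
 Lemma~\ref{sound} apply.
\item[(M2)] \emph{If $\sigma$ is an mgu of $E$, then the mgu's of
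 $E\cup E'$ are the arrows $\tau;\sigma$ with $\tau$ an mgu of
 $\sigma;E'$.} The map $\tau\mapsto\tau;\sigma$ is a bijection from the
 solutions of $\sigma;E'$ to those of $E\cup E'$, and it commutes with
 instantiation.
\end{itemize}

An \emph{SLD-step} $G\Rightarrow_\sigma G'$ consists of a decomposition
$G=G_1\wedge p(a)\wedge G_2$, a copy $p(t)\neck B$ of a clause with fresh
variables, and an mgu $\sigma$ of $a=t$ over the variables of the goal and
of the copy, with $G'=\sigma;(G_1\wedge B\wedge G_2)$. We write
$G\Rightarrow^*_\sigma G'$ for a finite sequence of steps whose mgu's
compose to $\sigma$. The pair $(\sigma,G')$ is taken up to a renaming of
its source variables. Steps that only erase $\Box$ are identities here.

\subsection{From tiles to derivations}

An \emph{unfolding} of a configuration $h$ is a pair $(E,F)$ reached from
$(\varnothing,h)$ by finitely many moves of the following kind. Choose an
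occurrence of an atom $p(a)$ in $F$ and a fresh copy $p(t)\neck B$ of a
clause, replace the occurrence by $B$, and add the equations $a=t$ to $E$.
No substitution is applied. A bar over an arrow or an object denotes its
part of sort $\mathsf t$.

\begin{lemma}\label{unfold}
If $\RP\vdash\cell huvk$, then there are an unfolding $(E,F)$ of $h$, with
fresh variables $L$, and a substitution $l\colon\bar W\to L$ such that
\begin{enumerate}
\item[(i)] $\langle\bar v,l,\bar k\rangle$ is an mgu of
 $S=E\cup\{\bar h=\bar u\}$ over the variables $\bar X,L,\bar Y$;
\item[(ii)] $\langle v,l\rangle;F=k;u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the construction of the cell. For an identity cell or
a cell of $\Bas$, make no move. Then (i) says that the part of sort
$\mathsf t$ is a pullback, and (ii) says that the cell commutes. For
$T_c$, make one move with a copy of $c$, and let $l$ rename the copy back
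to $c$. For a parallel composition, juxtapose the two unfoldings, which
have disjoint variables. In the two remaining cases, let $E,F,l,S$ belong
to the first cell $\cell huvk$, and $E',F',l'$ to the second.

\emph{Horizontal composition with $\cell{h'}{v}{v'}{k'}$.} Make the moves
of $(E,F)$ on $h';h$. By linearity, each formula of $h'$ appears exactly
once in the result, so we can then make the moves of $(E',F')$. This gives
the unfolding $((\bar h';E)\cup E',\ F';F)$. Naming the components of
$\bar h'$ by the variables $\bar X$ turns the system required in (i) into
\[
 S\cup E'\cup\{\bar h'=\bar X\}.
\]
Solving $S$ first leaves $E'\cup\{\bar h'=\bar v\}$, the system of the
second cell. By (M2), an mgu assigns $\bar v'$ to $\bar X'$, $l'$ to $L'$,
$\bar k';l$ to $L$, and $\bar k';\bar k$ to $\bar Y$. This proves (i).
Substituting $v'$, $l'$ and $\bar k';l$ in $F';F$ gives
$k';\langle v,l\rangle;F=k';k;u$, which is (ii).

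\emph{Vertical composition with $\cell{k}{u'}{v'}{k'}$.} We have
$\langle v,l\rangle;F=k;u$, where $u$ is linear and $u,v,l$ contain no
atoms. Hence the atom occurrences of $F$ correspond bijectively to those
of $k$, which are their instances under $\langle v,l\rangle$. Repeating
the moves of $(E',F')$ on $F$ gives an unfolding $(E\cup E'',F'')$ of $h$
with
\[
 \langle v,l\rangle;E''=E',\qquad \langle v,l\rangle;F''=F';u .
\]
Naming the components of $\bar u'$ by the variables $\bar Y$ turns the
system required in (i) into
\[
 S\cup E''\cup\{\bar Y=\bar u'\}.
\]
Solving $S$ first leaves $E'\cup\{\bar k=\bar u'\}$, again the system of
the second cell. By (M2), an mgu assigns $\bar v';\bar v$ to $\bar X$,
$\bar v';l$ to $L$, $l'$ to $L'$, and $\bar k'$ to $\bar Y'$. This proves
(i). Substituting $v';v$, $\bar v';l$ and $l'$ in $F''$ gives
$\langle v',l'\rangle;F';u=k';u';u$, which is (ii).
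\end{proof}

\begin{theorem}[Derivations and tiles]\label{sld}
Let $\mathcal P$ be a program and $G\colon X\to\mathsf p$ a goal.
\begin{enumerate}
\item If $G\Rightarrow_\sigma G'$ and $\theta$ is the restriction of
 $\sigma$ to $X$, then $\RP\vdash\cell{G}{\id}{\theta}{G'}$.
\item If $\RP\vdash\cell{G}{\id}{\theta}{G'}$, then
 $G\Rightarrow^*_\sigma G'$ for some $\sigma$ whose restriction to $X$ is
 $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let the step use $G=G_1\wedge p(a)\wedge G_2$ and the copy
$p(t)\neck B$ of the clause $c$. Write $\sigma=\langle\theta,l\rangle$.
Since $\sigma$ is an mgu of $a=t$, the cell
\[
 Q=\cell{\langle a,\id_X\rangle}{t\otimes\id_X}{\theta}
        {\langle l,\theta\rangle}
\]
is a pullback, so it is generated by Theorem~\ref{main}. Let $z$ be a
$\mathsf p$-variable, and put
$K=G_1\wedge z\wedge G_2\colon\mathsf p\otimes X\to\mathsf p$. The
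required cell is
\begin{equation}\label{step}
 1^K*(T_c\otimes1^{\id_X})*Q .
\end{equation}

2. Here $Y=Z=\mathsf p$, so Lemma~\ref{unfold} gives an unfolding $(E,F)$
of $G$ and an mgu $\sigma=\langle\theta,l\rangle$ of $E$ with
$\sigma;F=G'$. We show that $G\Rightarrow^*_\sigma\sigma;F$ for every
unfolding $(E,F)$ of $G$ and every mgu $\sigma$ of $E$, by induction on
the number of moves. If there is no move, $\sigma$ is a renaming.
Otherwise, let the last move start from $(E_0,F_0)$ and add $a=t$. The
system $E_0$ is solvable, so it has an mgu $\sigma_0$ by (M1). By (M2),
$\sigma=\tau;\sigma_0$ with $\tau$ an mgu of $\sigma_0;a=t$. Therefore
$G\Rightarrow^*_{\sigma_0}\sigma_0;F_0\Rightarrow_\tau\sigma;F$.
\end{proof}

\begin{remark}\label{linear}
Read literally, the definition in \cite[Section 4.1]{BMR} makes
configurations cartesian in both sorts. Part~1 still holds under that
reading, since there are only more cells. Part~2 fails, because the
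context $K$ in (\ref{step}) may then discard or copy $z$.
\begin{itemize}
\item Let the only clause be the fact $q(b)$, with $b$ a constant. Take
 $K=r(x)$ and $Q=\hat D_b$. Then (\ref{step}) is
 $\cell{r(x)}{\id}{b}{r(b)}$, although no SLD-step starts from $r(x)$.
\item Let the only clause $c$ be $q\neck r(y)$. Then $1^{z\wedge z}*T_c$
 leads from $q\wedge q$ to $r(y)\wedge r(y)$. Resolving both atoms gives
 $r(y)\wedge r(y')$ instead, with distinct variables.
\end{itemize}
Theorem~\ref{main} does not involve formulas and is not affected.
\end{remark}

\section*{Conclusions}

The finitary presentation of pullbacks follows from two properties of
substitutions: removing an elementary factor makes an instance smaller,
and two elementary arrows with a common instance overlap in one of five
ways, if at all. These five overlaps and the transposition of two
variables account for the six kinds of cell in the basis of Bruni,
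Montanari and Rossi. The same induction yields the existence of mgu's.
The correspondence with SLD-derivations then needs only the rule for
solving equations in stages, provided that formulas are used linearly.

\end{document}
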